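\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\cL{{\mathcal L}}
\DeclareMathOperator{\res}{res}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Supercongruences for sums of squares of\\[5pt] Ap\'ery numbers and modular forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
Let $A_n=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2$. We prove that, for every prime $p$, the sum
$\sum_{k=0}^{p-1}A_k^2$ is congruent modulo $p^5$ to the $p$th coefficient of the weight $6$ newform
$\eta(\tau)^6\eta(3\tau)^6$, and we evaluate $\sum_{k=0}^{p-1}(2k+1)A_k^2$ modulo $p^4$ by a newform of weight $4$.
Both results extend to three-term congruences for sums of any length, with moduli beyond those of Atkin and
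Swinnerton-Dyer. They follow from a general theorem, which we apply to thirteen further sequences. One of these
gives a congruence modulo $p^9$ for a newform of weight $10$.

\section{Introduction}
For $n\geqslant0$, the $n$th Ap\'ery polynomial is
\[
A_n(x)=\sum_{k=0}^{n}\binom nk^2\binom{n+k}k^2x^k,
\]
and $A_n=A_n(1)$ is the $n$th Ap\'ery number \cite{Apery}. Z.-W. Sun \cite{Sun} and Guo and Zeng \cite{GZ} proved,
respectively, that for primes $p>3$,
\begin{align*}
\sum_{k=0}^{p-1}(2k+1)A_k\equiv p\pmod{p^4},\qquad
\sum_{k=0}^{p-1}(-1)^k(2k+1)A_k\equiv p\Big(\frac p3\Big)\pmod{p^3}.
\end{align*}
Two conjectures were left open in \cite{GZ}. The first, due to Sun, expresses $\sum_{k=0}^{p-1}A_k$ modulo $p^2$
through the representation $p=x^2+2y^2$, that is, through a modular form of weight $3$. It was proved by Wang and
Sun \cite{WS}, and refined modulo $p^3$ at split primes by Beukers \cite{Beukers2}. The second asserts in particular that
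\begin{align}
\sum_{k=0}^{n-1}(\pm1)^k(2k+1)A_k(x)^m\equiv0\pmod n \label{eq:pan}
\end{align}
for all $m\geqslant1$, and was proved by Pan \cite{Pan}. This leaves the problem of evaluating such sums when $m>1$.
For $m=2$, Z.-H. Sun \cite{ZHSun} recently treated polynomial weights for which the sum telescopes, such as
$9(2k+1)^5-4(2k+1)^3-(2k+1)$. As far as we know, the basic weights $1$ and $2k+1$ have not been evaluated.
We show that they lead to cusp forms without complex multiplication.

Let $q=e^{2\pi i\tau}$ and $\eta_m=q^{m/24}\prod_{n\geqslant1}(1-q^{mn})$, and consider the newforms
\begin{align*}
(\eta_1\eta_2\eta_3\eta_6)^2&=\sum_{n\geqslant1}\alpha(n)q^n=q-2q^2-3q^3+4q^4+6q^5+\cdots,\\
(\eta_1\eta_3)^6&=\sum_{n\geqslant1}\beta(n)q^n=q-6q^2+9q^3+4q^4+6q^5+\cdots
\end{align*}
of weights $4$ and $6$.

\begin{thm}\label{thm:main}
For every prime $p$,
\begin{align}
\sum_{k=0}^{p-1}A_k^2&\equiv\beta(p)\pmod{p^5},\label{eq:main0}\\
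\sum_{k=0}^{p-1}(2k+1)A_k^2&\equiv p\,\alpha(p)\pmod{p^4}.\label{eq:main1}
\end{align}
\end{thm}

For comparison, Ahlgren and Ono \cite{AO} proved Beukers' conjecture \cite{Beukers1} relating $A_{(p-1)/2}$ to a form
of weight $4$ modulo $p^2$. Congruences modulo $p^3$ between hypergeometric sums and forms of weight $4$ are due to
Kilbourn \cite{Kilbourn} and to Long, Tu, Yui and Zudilin \cite{LTYZ}. In weight $6$, Osburn, Straub and Zudilin
\cite{OSZ} proved modulo $p^3$ a hypergeometric congruence that Mortenson had conjectured modulo $p^5$.

Our second result concerns sums of arbitrary length. Throughout, $v$ is the $p$-adic valuation with $v(p)=1$, and a
sum of length $n/p$ is $0$ if $p\nmid n$.

\begin{thm}\label{thm:asd}
Let $S_e(n)=\sum_{k=0}^{n-1}(2k+1)^eA_k^2$. If $p\geqslant7$ is a prime, $n\geqslant1$ and $r=v(np)$, then
\begin{align*}
S_0(np)-\beta(p)S_0(n)+p^5S_0(n/p)&\equiv0\pmod{p^{6r-1}},\\
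S_1(np)-p\,\alpha(p)S_1(n)+p^5S_1(n/p)&\equiv0\pmod{p^{6r-2}}.
\end{align*}
\end{thm}

Thus $S_0(n)$ and the quotient $S_1(n)/n$ from \eqref{eq:pan} satisfy Atkin--Swinnerton-Dyer congruences of weights $6$
and $4$. The moduli are $p^{6r-1}$ and $p^{5r-2}$, whereas the usual ones \cite{Scholl} are $p^{5r}$ and $p^{3r}$.

\begin{cor}\label{cor:dwork}
Let $p\geqslant7$ be a prime with $p\nmid\beta(p)$, and let $\theta\in\Z_p$ be the unit root of $X^2-\beta(p)X+p^5$. Then
$S_0(np)\equiv\theta S_0(n)\pmod{p^{5r}}$ for all $n\geqslant1$, where $r=v(np)$.
\end{cor}

We deduce these results from a theorem on modular forms. Let $M\geqslant5$ and $w\geqslant1$. Let $t\in q+q^2\Z[[q]]$
be a modular function and $F\in1+q\Z[[q]]$ a modular form of weight $w$ for $\Gamma_1(M)$, both without zeros or poles
in the upper half-plane. Write $F=\sum_{k\geqslant0}u_kt^k$. We call $(t,F)$ \emph{admissible} if there are
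$c\in\Z[1/M]^\times$ and a squarefree integer $\Delta$ such that, for every $\gamma\in SL_2(\Z)$ and with $T=t\circ\gamma$,
\begin{itemize}
\item[(a)] if $T(i\infty)=0$, then $F|_w\gamma=\kappa\sum_{k\geqslant0}u_kT^k$ with $\kappa\in\Q^\times$;
\item[(b)] if $T(i\infty)=\infty$, then $F|_w\gamma=\kappa\sum_{k\geqslant0}u_kc^{-k}T^{-k-1}$ with $\kappa\in\Q^\times\sqrt\Delta$;
\item[(c)] otherwise, $F|_w\gamma$ is finite and nonzero at $i\infty$.
\end{itemize}
Let $\deg t$ be the degree of $t$ on $X_1(M)$, let $D=q\,d/dq$, and put
\[
G_0=F^2\,Dt,\qquad G_1=tF^2,\qquad S_e(n)=\sum_{k=0}^{n-1}(2k+1)^e\frac{u_k^2}{c^k}.
\]
Then $G_e$ is a holomorphic modular form of weight $2w+2-2e$. The form $G_0$ vanishes at all cusps, and $G_1$ vanishes at
the zeros and poles of $t$.

\begin{thm}\label{thm:general}
Let $(t,F)$ be admissible, let $e\in\{0,1\}$, and let $p>2w+2$ be a prime not dividing $M\deg t$. Suppose that $G_e$ is
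modular for $\Gamma_0(M)$ and that $T_pG_e=a_pG_e$. Then, for $n\geqslant1$ and $r=v(np)$,
\[
S_e(np)-\Big(\frac\Delta p\Big)p^ea_pS_e(n)+p^{2w+1}S_e(n/p)\equiv0\pmod{p^{(2w+2)r-1-e}}.
\]
\end{thm}

The closest earlier method is that of Beukers \cite{Beukers2}, who proved
$F(\tau)/F(p\tau)\equiv\sum_{k<p}u_kt^k\pmod{p^{w+1}}$ for a large class of pairs with $w=1,2$. This accounts for
\eqref{eq:main0} modulo $p^3$. To go further, we write the left-hand side in Theorem \ref{thm:general} as a sum of residues
at the supersingular points, where the square of Frobenius is essentially a scalar. The use of forms of negative weight,
Bol's operator and residues on supersingular annuli goes back to Coleman \cite{Coleman}.

Section 2 collects known facts, and Section 3 contains the estimates at the supersingular points. Theorem
\ref{thm:general} is proved in Section 4. We apply it to the Ap\'ery numbers in Section 5 and to other sequences in Section 6.

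\section{Some facts on $p$-adic modular forms}
In Sections 2--4 we keep the hypotheses of Theorem \ref{thm:general} and put
\[
d=w+1,\qquad s_0=\frac p{p+1},\qquad \chi=\Big(\frac\Delta p\Big).
\]
Thus $p>2d\geqslant4$. Let $W$ be the ring of Witt vectors of $\overline{\mathbb F}_p$, with Frobenius $\sigma$. General
references for this section are \cite{Katz} and \cite[\S\S2--3]{Gross}.

Let $X$ be the smooth proper model of $X_1(M)$ over $\Z_p$ whose non-cuspidal points classify elliptic curves $E$ with an
embedding $i\colon\mu_M\to E$. Let $\underline\omega$ be the Hodge bundle. A \emph{form} of weight $k\in\Z$ is a section of
$\underline\omega^k$ over $X$, with poles allowed at the cusps. In particular, forms are $p$-integral. By the $q$-expansion
principle, $t^{\pm1}$ and $F^{\pm1}$ are forms. A \emph{$p$-adic form} is such a section over the formal ordinary locus.
We identify sections of weight $2$ with differentials by the Kodaira--Spencer isomorphism $\varphi\mapsto\varphi\,dq/q$.

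\medskip
\noindent{\it The cusps.} The operators $V$ and $U$ act on $p$-adic forms. If $\varphi$ has the expansion
$\sum a_nq^{n/M}\in W((q^{1/M}))$ at some cusp, then the expansions of $V\varphi$ and $U\varphi$ at that cusp are
\[
\sum\sigma(a_n)q^{pn/M}\qquad\text{and}\qquad\sum\sigma^{-1}(a_{pn})q^{n/M}.
\]
The Hecke operator $T_p=U+p^{k-1}V\langle p\rangle$ preserves forms of weight $k\geqslant1$. Here $\langle p\rangle$ is the diamond
operator induced by $i\mapsto pi$.

For a $p$-adic form of weight $2$, let $\rho_0$, $\rho_\infty$ and $\rho$ denote the sums of its residues over the zeros of $t$,
over the poles of $t$, and over all cusps. These sums lie in $\Z_p$. The residue at a cusp is the constant term times the
width, so each $\rho_*\in\{\rho_0,\rho_\infty,\rho\}$ is invariant under $U$ and $V$. Since $U(\varphi\cdot V\psi)=U\varphi\cdot\psi$, we have
\begin{align}
\rho_*(\varphi\cdot V\psi)=\rho_*(U\varphi\cdot\psi)\label{eq:adj}
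\end{align}
whenever the weights add up to $2$. By the residue theorem, $\rho$ vanishes on forms of weight $2$. If $\xi$ and $y$ are
forms of weights $w+2$ and $-w$, we may apply this to $y\cdot T_p\langle p\rangle^{-1}\xi$ and obtain
\begin{align}
p^d\rho(V\xi\cdot y)=-\rho(\langle p\rangle^{-1}\xi\cdot Vy).\label{eq:swap}
\end{align}

\noindent{\it The supersingular discs.} On each supersingular residue disc choose a generator $\omega$ of $\underline\omega$, and
write the Eisenstein series $E_{p-1}$ as $h\,\omega^{p-1}$. The completed local ring is then $W[[h]]$, and $\omega^2$ is a unit
times $dh$. Using $\omega$, we expand a $p$-adic form as $\varphi=\sum_{j\in\Z}\varphi_jh^j$ with $\varphi_j\in W$. For a form, only
$j\geqslant0$ occurs. Let $v_s(\varphi)$ be the infimum of $v(\varphi_j)+js$ over all $j$ and all discs under consideration.
In weight $2$, let $\res$ denote the coefficient of $dh/h$. Then
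\begin{align}
v(\res\varphi)\geqslant v_s(\varphi)+s\qquad\text{and}\qquad\rho(\varphi)=-\sum_{\text{discs}}\res\varphi,\label{eq:res}
\end{align}
the latter by the residue theorem modulo every power of $p$.

We recall the theory of the canonical subgroup (\cite[Theorems 3.1 and 3.10.7]{Katz}, \cite[Theorem 3.3]{Buzzard}).
If $v(h)=s$ at $E$ and $0<s<s_0$, then $E$ has a canonical subgroup $C$ of order $p$, whose nonzero points have valuation
$(1-s)/(p-1)$ in the formal group. Let $\pi\colon E\to E/C$ be the quotient map and $\hat\pi$ its dual. Relative to generators
of the invariant differentials, $\pi^*$ has valuation $1-s$ and $\hat\pi^*$ has valuation $s$. The formula
\[
(V\varphi)(E,\omega,i)=\varphi(E/C,\hat\pi^*\omega,p^{-1}\pi i)
\]
continues $V\varphi$ analytically to the annuli $0<v(h)<s_0$. Hence, for a form $\varphi$ of weight $k$,
\begin{align}
v_s(V\varphi)\geqslant-ks\qquad(0<s<s_0).\label{eq:V1}
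\end{align}
If moreover $1-s_0<s<s_0$, then $v(h)=1-s$ at $E/C$, and the canonical subgroup of $E/C$ is $\ker\hat\pi$. So the same
formula defines $V$ on analytic sections $\varphi$ of weight $k$ over the union of the annuli $1-s_0<v(h)<s_0$. Because
$\hat\pi\pi=p$, on these annuli we have
\begin{align}
v_s(V\varphi)\geqslant v_{1-s}(\varphi)-ks,\qquad V(V\varphi)=p^{-k}\langle p\rangle^{-1}\varphi.\label{eq:V2}
\end{align}

\noindent{\it Bol's operator.} By Bol's identity \cite{Bol}, $\cL=D^d$ maps weight $-w$ to weight $w+2$. It is a monic
polynomial of degree $d$ in the Serre derivative, with coefficients in $\Z[1/6][E_4,E_6]$. On a supersingular disc it is
therefore a differential operator of order $d$ with coefficients in $W[[h]]$, the leading one being a unit. On
$q$-expansions one sees that $\cL V=p^dV\cL$ and that the adjoint of $\cL$ is $(-1)^d\cL$. Consequently, for analytic
sections $\varphi,\psi$ of weight $-w$ on an annulus,
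\begin{align}
\res(\psi\,\cL\varphi)=(-1)^d\res(\varphi\,\cL\psi).\label{eq:parts}
\end{align}
For a power series $\varphi$ in $h$ put
\[
m_i(\varphi)=\min_{0\leqslant j\leqslant i}v(j!\,\varphi_j).
\]
By Leibniz's rule, an operator $P$ of order at most $e$ with coefficients in $W[[h]]$ satisfies
$m_i(P\varphi)\geqslant m_{i+e}(\varphi)$. Expressing the $d$th derivative of $\varphi$ through $\cL\varphi$ and the lower derivatives, we
also get, by induction on $i$,
\begin{align}
m_{i+d}(\varphi)\geqslant\min\{m_{d-1}(\varphi),\,m_i(\cL\varphi)\}.\label{eq:ode}
\end{align}

\section{Three preliminary results}

\begin{lem}\label{lem:res}
Let $y$ be a form of weight $-w$ with $\cL y\equiv0\pmod{p^a}$, and let $\xi\in W[[h]]$ be a section of weight $w+2$ on a
supersingular disc. Then
\[
v\big(\res(\xi\cdot Vy)\big)\geqslant a+d+\inf_{i\geqslant0}\big\{is_0-v((i+d)!)+m_i(\xi)\big\}.
\]
\end{lem}

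\begin{proof}
Let $Z=\sum_{l\geqslant d}Z_lh^l$ be the formal solution of $\cL Z=\xi$. By \eqref{eq:ode},
\[
v(Z_{i+d})\geqslant m_i(\xi)-v((i+d)!),
\]
so $Z$ converges for $v(h)>1/(p-1)$. Write $\cL y=p^a\psi$ with a form $\psi$ of weight $d+1$. On the annulus
$1/(p-1)<v(h)<s_0$, the identity \eqref{eq:parts} gives
\[
\res(\xi\cdot Vy)=\pm p^{a+d}\res(Z\cdot V\psi).
\]
By \eqref{eq:res} and \eqref{eq:V1}, the last residue has valuation at least $v_s(Z)-ds$ whenever $1/(p-1)<s<s_0$.
Now let $s$ tend to $s_0$.
\end{proof}

For $n\geqslant1$ define forms of weight $-w$ by
\[
x_n=\frac1F\sum_{k=0}^{n-1}\frac{u_k}{c^k}\,t^{-k-1},\qquad y_n=\frac1F\sum_{k=0}^{n-1}u_kt^k,
\]
and put
\[
\delta_{np}=x_{np}-\chi Vx_n,\qquad\varepsilon_{np}=y_{np}-Vy_n.
\]
We write $\varphi=O(t^n)$ at a cusp if $t^{-n}\varphi$ has no pole there. Conditions (a)--(c) show that
\begin{align}
x_n=O(t^{-n}),\qquad y_n=O(t^n)\qquad\text{at every cusp.}\label{eq:cusp1}
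\end{align}
There are two exceptions to read into \eqref{eq:cusp1}, namely a constant term has to be added in the following cases:
$y_n=\kappa^{-1}+O(t^n)$ at a zero of $t$, and $x_n=\kappa^{-1}+O(t^{-n})$ at a pole of $t$. We have $\sigma(\kappa)=\kappa$ in the first
case and $\sigma(\kappa)=\chi\kappa$ in the second. So the constants cancel in $\delta_{np}$ and $\varepsilon_{np}$, and without exception
\begin{align}
\delta_{np}=O(t^{-np}),\qquad\varepsilon_{np}=O(t^{np})\qquad\text{at every cusp.}\label{eq:cusp2}
\end{align}
In the next lemma, the statement on $\varepsilon_p$ is the congruence of Beukers quoted in Section 1.

\begin{lem}\label{lem:dwork}
Let $N\geqslant1$ and $r=v(N)$. Then $\cL x_N\equiv\cL y_N\equiv0\pmod{p^{dr}}$. If $r\geqslant1$, then also
$\delta_N\equiv\varepsilon_N\equiv0\pmod{p^{dr}}$, and
\begin{align}
v_s(\delta_N)\geqslant dr-s\qquad(0<s\leqslant1/3).\label{eq:over}
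\end{align}
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $N=np$.

If $i+d<p$, then $v((i+d)!)=0$. Otherwise $i>d$, and $v((i+d)!)\leqslant2i/(p-1)$. Since $p\geqslant5$, in both cases
\[
is_0-v((i+d)!)\geqslant i/3.
\]
For $k\geqslant1$, apply Lemma \ref{lem:res} to the form $x_n$, with $a=d(r-1)$ and $\xi=h^{k-1}\omega^w\,dh$. The residue is the
coefficient of $h^{-k}$ in $Vx_n$, and $m_i(\xi)=\infty$ for $i<k-1$. As $x_N$ has no polar part, we obtain
\begin{align}
v\big((\delta_N)_{-k}\big)\geqslant dr+\frac{k-1}3\qquad(k\geqslant1).\label{eq:polar}
\end{align}
Thus $\delta_N$ modulo $p^{dr}$ has no pole at any supersingular point. By \eqref{eq:cusp2}, $t^N\delta_N$ modulo $p^{dr}$ is
then a section of $\underline\omega^{-w}$ over all of $X\otimes\Z/p^{dr}\Z$. This bundle has negative degree, so the section is zero.
Hence $\delta_N\equiv0\pmod{p^{dr}}$, which together with \eqref{eq:polar} gives \eqref{eq:over}. Moreover
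\[
\cL x_N\equiv\chi p^d\,V\cL x_n\equiv0\pmod{p^{dr}}.
\]
The same argument applies to $y_n$ and $t^{-N}\varepsilon_N$.
\end{proof}

\begin{lem}\label{lem:z}
Let $r=v(N)\geqslant1$, and put
\[
z_N=\begin{cases}x_N,&\text{if $r=1$,}\\ x_N-p^w\langle p\rangle^{-1}x_{N/p^2},&\text{if $r\geqslant2$.}\end{cases}
\]
Then, on every supersingular disc, $m_i(z_N)\geqslant dr-1-\min(i,d)$ for all $i\geqslant0$.
\end{lem}

\begin{proof}
Write $N=np$ and $z=z_N$. We first show that $v(z_j)\geqslant dr-1-j$ for $0\leqslant j<d$.

If $r=1$, then $z=\delta_N+\chi Vx_n$. By Lemma \ref{lem:dwork} and \eqref{eq:V1} with $s\to s_0$,
\[
v(z_j)\geqslant\min\{d,\ (d-1-j)s_0\}.
\]
If $r\geqslant2$, the second formula in \eqref{eq:V2} shows that $z=\delta_N+\chi V\delta_n$ on the annuli $1-s_0<v(h)<s_0$.
For $2/3\leqslant s<s_0$, the first formula in \eqref{eq:V2} and \eqref{eq:over} give
\[
v_s(V\delta_n)\geqslant d(r-1)-(1-s)+ws=d(r-1)-1+ds.
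\]
Letting $s\to s_0$, we get
\[
v(z_j)\geqslant\min\{dr,\ d(r-1)-1+(d-j)s_0\}.
\]
In both cases the bound exceeds $dr-2-j$, because $d(1-s_0)<1$. Since $z_j\in W$, the claim follows.

It remains to consider $i\geqslant d$. For $r=1$ the assertion is trivial. For $r\geqslant2$, Lemma \ref{lem:dwork} shows that $\cL z$ is
divisible by $p^{w+d(r-2)}=p^{dr-1-d}$, and we conclude by \eqref{eq:ode}.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}
Write $G=G_e$ and $N=np$. For $p$-adic forms $x,y$ of weight $-w$ put
\[
B(x,y)=\begin{cases}xy,&e=0,\\ x\,Dy-y\,Dx,&e=1,\end{cases}\qquad
\Lambda_Gx=\begin{cases}Gx,&e=0,\\-2G\,Dx-x\,DG,&e=1.\end{cases}
\]
Neither expression changes if $D$ is replaced by the Serre derivative. Hence $G\,B(x,y)$ has weight $2$, and $\Lambda_G$ is an
integral differential operator of order at most $e$ from weight $-w$ to weight $w+2$. It commutes with $\langle p\rangle$.
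The difference $G\,B(x,y)-\Lambda_Gx\cdot y$ is $0$ or $D(Gxy)$, so it has no residues. The same holds with $VG$ in place of $G$, and
\begin{align}
B(Vx,Vy)=p^e\,VB(x,y),\qquad\Lambda_{VG}Vx=p^e\,V\Lambda_Gx.\label{eq:BV}
\end{align}
The products $G\,B(x,y)$ and $VG\cdot B(x,y)$ used below vanish at the cusps of type (c). For them, therefore,
$\rho=\rho_0+\rho_\infty$.

Consider the Laurent polynomials $Q=Fx_n$ and $R=Fy_n$ in $t$. The differential $G\,B(x_n,y_n)\,dq/q$ equals $QR\,dt$ if
$e=0$, and $t(Q\,dR-R\,dQ)$ if $e=1$. On the $t$-line its residue at $0$ is $S_e(n)$. Putting $\Sigma(n)=\deg t\cdot S_e(n)$, we obtain
\begin{align}
\Sigma(n)=\rho_0\big(G\,B(x_n,y_n)\big)=-\rho_\infty\big(G\,B(x_n,y_n)\big).\label{eq:sum}
\end{align}

Both $G$ and $VG$ vanish at the zeros and poles of $t$. So \eqref{eq:cusp2} gives two substitution rules, valid for
$H\in\{G,VG\}$ and every $l\geqslant1$:
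\begin{align}
\rho_0\big(H\,B(x,y_{lp})\big)&=\rho_0\big(H\,B(x,Vy_l)\big)&&\text{if $x=O(t^{-lp})$ at the zeros of $t$,}\label{eq:rule0}\\
\rho_\infty\big(H\,B(x_{lp},y)\big)&=\chi\rho_\infty\big(H\,B(Vx_l,y)\big)&&\text{if $y=O(t^{lp})$ at the poles of $t$.}\label{eq:rule1}
\end{align}
Use these rules with $l=n$, then \eqref{eq:BV} and \eqref{eq:adj}, and finally \eqref{eq:sum} and the relation
$UG=a_pG-p^{2d-1-2e}\,VG$. This yields
\begin{align}
\rho(\Lambda_Gx_N\cdot Vy_n)&=\Sigma(N)+\chi\rho_\infty\big(G\,B(Vx_n,Vy_n)\big)\nonumber\\
&=\Sigma(N)+\chi p^e\rho_\infty\big(UG\cdot B(x_n,y_n)\big)\nonumber\\
&=\Sigma(N)-\chi p^ea_p\Sigma(n)-p^{2d-1-e}J,\label{eq:step1}
\end{align}
where $J=\chi\rho_\infty\big(VG\cdot B(x_n,y_n)\big)\in\Z_p$.

Suppose that $r\geqslant2$, and let $n=lp$. By \eqref{eq:rule1}, \eqref{eq:rule0}, \eqref{eq:BV} and \eqref{eq:swap},
\begin{align*}
J&=\rho\big(VG\cdot B(Vx_l,y_n)\big)-\rho_0\big(VG\cdot B(Vx_l,Vy_l)\big)\\
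&=p^e\rho(V\Lambda_Gx_l\cdot y_n)-p^e\Sigma(l)\\
&=-p^{e-d}\rho\big(\Lambda_G\langle p\rangle^{-1}x_l\cdot Vy_n\big)-p^e\Sigma(l).
\end{align*}
Inserting this into \eqref{eq:step1}, we arrive at the identity
\begin{align}
\Sigma(np)-\chi p^ea_p\Sigma(n)+p^{2d-1}\Sigma(n/p)=\rho(\Lambda_Gz_N\cdot Vy_n).\label{eq:key}
\end{align}
If $r=1$, then \eqref{eq:step1} says that \eqref{eq:key} holds modulo $p^{2d-1-e}$. In view of \eqref{eq:res} and $p\nmid\deg t$,
it suffices in both cases to prove that, on each supersingular disc,
\begin{align}
v\big(\res(\Lambda_Gz_N\cdot Vy_n)\big)\geqslant2dr-1-e.\label{eq:goal}
\end{align}

By Lemma \ref{lem:z},
\[
m_i(\Lambda_Gz_N)\geqslant m_{i+e}(z_N)\geqslant dr-1-e-\min(i,d).
\]
By Lemma \ref{lem:dwork}, we may apply Lemma \ref{lem:res} to $y_n$ with $a=d(r-1)$. Hence the left-hand side of \eqref{eq:goal}
is at least $2dr-1-e+\inf_{i\geqslant0}\lambda(i)$, where
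\[
\lambda(i)=is_0-v((i+d)!)-\min(i,d).
\]
If $i\leqslant d$, then $i+d<p$ and $\lambda(i)=-i/(p+1)\geqslant-1/2$. If $i\geqslant d+1$, then
\[
\lambda(i)\geqslant is_0-\frac{i+d-1}{p-1}-d\geqslant1-\frac{d+1}{p+1}-\frac{2d}{p-1}\geqslant-\frac12,
\]
because the second expression increases with $i$ and $p\geqslant2d+1$. The residue lies in $W$, where valuations are integers.
This proves \eqref{eq:goal}. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:asd}}
The following lemma reduces conditions (a) and (b) to the determination of $\kappa$.

\begin{lem}\label{lem:rec}
Let $t$, $F$ and $u_k$ be as in the paragraph preceding {\rm(a)--(c)}, and let $d=w+1$. Suppose that
\[
(k+1)^du_{k+1}=P(k)u_k-ck^du_{k-1}\qquad(k\geqslant0),
\]
where $c\ne0$ and $P$ is a polynomial with $P(-1-k)=(-1)^dP(k)$. Then the expansions in {\rm(a)} and {\rm(b)} hold with some
$\kappa\in\mathbb C^\times$.
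\end{lem}

\begin{proof}
Let $\Theta=t\,d/dt$. The operator $L=\Theta^d-tP(\Theta)+ct^2(\Theta+1)^d$ annihilates $F$. Since $t$ is invariant, $L$ annihilates
$F\circ\gamma$ for all $\gamma\in\Gamma_1(M)$, and hence $\tau^jF$ for $0\leqslant j\leqslant w$. Therefore, for any $\gamma\in SL_2(\Z)$, the function
$F|_w\gamma$ satisfies the same equation in the variable $T=t\circ\gamma$.

A nonzero solution in ascending fractional powers of $T$ must begin with $T^0$, and one in descending powers must begin
with $T^{-1}$. So each kind of solution is unique up to a constant. The series in (a) is a solution by hypothesis, and the
series in (b) is one by the symmetry of $P$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:asd}.} The Ap\'ery numbers satisfy
\[
(k+1)^3A_{k+1}=(2k+1)(17k^2+17k+5)A_k-k^3A_{k-1}.
\]
Their modular parametrization \cite{Beukers1,Cooper} on $\Gamma_0(6)$ is
\[
t=\Big(\frac{\eta_1\eta_6}{\eta_2\eta_3}\Big)^{12},\qquad F=\frac{(\eta_2\eta_3)^7}{(\eta_1\eta_6)^5}=\sum_{k\geqslant0}A_kt^k,\qquad
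\Big(\frac{Dt}t\Big)^2=F^2(1-34t+t^2).
\]
The function $t$ has simple zeros at the cusps $i\infty$, $0$ and simple poles at the cusps $1/2$, $1/3$. So $\deg t=2$, and (c)
is vacuous. At every cusp, $DT/T$ has a rational constant term. The last identity therefore shows that the constants $\kappa$
of Lemma \ref{lem:rec} are rational. Thus $(t,F)$ is admissible with $M=6$, $w=2$ and $c=\Delta=1$.

We have $G_1=(\eta_1\eta_2\eta_3\eta_6)^2$ and
\[
G_0=G_1\frac{Dt}t=(q-2q^2-3q^3+\cdots)(1-12q-12q^2+\cdots)=q-14q^2+9q^3+\cdots.
\]
A nonzero cusp form of weight $6$ on $\Gamma_0(6)$ has six zeros, at least three of which are at the cusps other than $i\infty$.
So such a form is determined by its first three coefficients, and
\[
G_0=(\eta_1\eta_3)^6-8(\eta_2\eta_6)^6.
\]
Hence $T_pG_0=\beta(p)G_0$ and $T_pG_1=\alpha(p)G_1$ for $p\nmid6$, and Theorem \ref{thm:general} applies to all $p\geqslant7$. \qed

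\medskip
\noindent{\it Proof of Theorem \ref{thm:main}.} For $p\geqslant7$, take $n=1$ in Theorem \ref{thm:asd}. For $p=2,3,5$, the values
$1,5,73,1445,33001$ of $A_0,\dots,A_4$ give
\begin{align*}
S_0(p)-\beta(p)&=2^5,\quad22\cdot3^5,\quad349171\cdot5^5,\\
S_1(p)-p\,\alpha(p)&=5\cdot2^4,\quad330\cdot3^4,\quad15705979\cdot5^4,
\end{align*}
respectively. \qed

\medskip
\noindent{\it Proof of Corollary \ref{cor:dwork}.} Put $R(n)=S_0(n)-\theta S_0(n/p)$. Since $6r-1\geqslant5r$, Theorem \ref{thm:asd} gives
$R(np)\equiv p^5\theta^{-1}R(n)\pmod{p^{5r}}$. By induction on $r$, we get $p^{5r}\mid R(np)$. \qed

\section{Analogues of the congruences \eqref{eq:main0} and \eqref{eq:main1}}
The six sporadic sequences of Zagier \cite{Zagier} and the six of Almkvist and Zudilin (see \cite{ASZ}) are the solutions,
with $u_{-1}=0$ and $u_0=1$, of
\begin{align}
(k+1)^2u_{k+1}&=(ak^2+ak+b)u_k-ck^2u_{k-1},\label{eq:rec2}\\
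(k+1)^3u_{k+1}&=(2k+1)(ak^2+ak+b)u_k-ck^3u_{k-1},\label{eq:rec3}
\end{align}
for the triples $(a,b,c)$ in the first and second blocks of the table below. Their parametrizations $F=\sum u_kt^k$, with
$w=1$ and $w=2$ respectively, are known \cite{Zagier,ASZ,Cooper}. So are the identities
\begin{align}
\frac{Dt}t=F^2(1-at+ct^2)\quad(w=1),\qquad\Big(\frac{Dt}t\Big)^2=F^2(1-2at+ct^2)\quad(w=2).\label{eq:wronski}
\end{align}
The last two rows have $w=3$ and $w=4$. There
\[
F={}_2F_1\big(\tfrac13,\tfrac13;1;-27t\big)^3\qquad\text{and}\qquad F={}_2F_1\big(\tfrac14,\tfrac14;1;-64t\big)^4.
\]
Congruences for the individual coefficients of the first series were obtained by Shvets \cite{Shvets}. We write $f_{k,N}$ for
the normalized newform of weight $k$ on $\Gamma_0(N)$, which is unique in every case listed.

\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{c|c|c|c|c|c|c}
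$(a,b,c)$&$M$&$t$&$F$&$\Delta$&$e=0$&$e=1$\\ \hline
$(7,2,-8)$&6&$\eta_1^3\eta_6^9/(\eta_2^3\eta_3^9)$&$\eta_2\eta_3^6/(\eta_1^2\eta_6^3)$&$1$&$f_{4,6}$&\\
$(10,3,9)$&6&$\eta_1^4\eta_6^8/(\eta_2^8\eta_3^4)$&$\eta_2^6\eta_3/(\eta_1^3\eta_6^2)$&$-3$&$f_{4,6}$&\\
$(-17,-6,72)$&6&$\eta_2\eta_6^5/(\eta_1^5\eta_3)$&$\eta_1^6\eta_6/(\eta_2^3\eta_3^2)$&$-3$&$f_{4,6}$&\\
$(12,4,32)$&8&$\eta_1^4\eta_4^2\eta_8^4/\eta_2^{10}$&$\eta_2^{10}/(\eta_1\eta_4)^4$&$-1$&$f_{4,8}$&\\
$(-9,-3,27)$&9&$\eta_9^3/\eta_1^3$&$\eta_1^3/\eta_3$&$-3$&$f_{4,9}$&\\
$(11,3,-1)$&5&$q\prod(1-q^n)^{5(\frac n5)}$&$(\eta_5^5/(t\eta_1))^{1/2}$&$1$&$f_{4,5}$&\\ \hline
$(17,5,1)$&6&$(\eta_1\eta_6)^{12}/(\eta_2\eta_3)^{12}$&$(\eta_2\eta_3)^7/(\eta_1\eta_6)^5$&$1$&$f_{6,3}$&$f_{4,6}$\\
$(-10,-4,64)$&6&$(\eta_2\eta_6)^6/(\eta_1\eta_3)^6$&$(\eta_1\eta_3)^4/(\eta_2\eta_6)^2$&$1$&$f_{6,6}$&$f_{4,6}$\\
$(-7,-3,81)$&6&$(\eta_3\eta_6)^4/(\eta_1\eta_2)^4$&$(\eta_1\eta_2)^3/(\eta_3\eta_6)$&$1$&$f_{6,3}$&$f_{4,6}$\\
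$(12,4,16)$&8&$(\eta_1\eta_8)^8/(\eta_2\eta_4)^8$&$(\eta_2\eta_4)^6/(\eta_1\eta_8)^4$&$1$&$f_{6,4}$&$f_{4,8}$\\
$(9,3,-27)$&9&$(\eta_1\eta_9)^6/\eta_3^{12}$&$\eta_3^{10}/(\eta_1\eta_9)^3$&$-3$&$f_{6,3}$&$f_{4,9}$\\
$(-11,-5,125)$&5&$\eta_5^6/\eta_1^6$&$\eta_1^5/\eta_5$&$5$&$f_{6,5}$&$f_{4,5}$\\ \hline
$c=729$&6&$\eta_3^{12}/\eta_1^{12}$&$\eta_1^9/\eta_3^3$&$-3$&$f_{8,3}$&$f_{6,3}$\\
$c=4096$&6&$\eta_2^{24}/\eta_1^{24}$&$\eta_1^{16}/\eta_2^8$&$1$&$f_{10,2}$&$f_{8,2}$
\end{tabular}
\end{center}

\begin{thm}\label{thm:table}
Fix a row of the table and a value of $e$ for which a newform is listed, and let $a_p$ be the $p$th coefficient of that
newform. Then the congruence of Theorem \ref{thm:general} holds for all $n\geqslant1$ and all primes $p>2w+2$ with $p\nmid M$.
In particular,
\[
\sum_{k=0}^{p-1}(2k+1)^e\frac{u_k^2}{c^k}\equiv\Big(\frac\Delta p\Big)p^ea_p\pmod{p^{2w+1-e}}.
\]
\end{thm}

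\begin{proof}
In every row $\deg t$ divides $12$. It remains to check admissibility and to identify $G_e$.

In the first block, $t$ is a Hauptmodul for $\Gamma_0(M)$, or for $\Gamma_1(5)$ when $M=5$. The four cusps lie at $t=0$, at
$t=\infty$, and at the roots of $1-at+ct^2$. Thus (a) holds with $\kappa=\pm1$, and (c) follows from \eqref{eq:wronski}. The pole of
$t$ is a cusp of width $\ell=2,3,6,2,9,1$, respectively. Lemma \ref{lem:rec} and \eqref{eq:wronski} give the expansion (b) with
$c\kappa^2=-1/\ell$, so $\Delta$ is the squarefree part of $-c\ell$. The space of cusp forms of weight $4$ for each of these groups is
one-dimensional, whence $G_0=f_{4,M}$.

In the second block, the formula for the order of an eta quotient shows that every cusp is a zero or a pole of $t$. As in
Section 5, Lemma \ref{lem:rec} and \eqref{eq:wronski} give (a) and (b), with $\Delta$ the squarefree part of $c$. The product
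$G_1=tF^2$ is the usual eta product for $f_{4,M}$. A cusp form of weight $6$ on $\Gamma_0(M)$ is again determined by three
coefficients. Comparing these, we find that $G_0$ equals, in the order of the rows,
\begin{gather*}
f_{6,3}(\tau)-8f_{6,3}(2\tau),\qquad f_{6,6},\qquad f_{6,3}(\tau)+8f_{6,3}(2\tau),\\
f_{6,4}(\tau)-8f_{6,4}(2\tau),\qquad f_{6,3}(\tau)-27f_{6,3}(3\tau),\qquad f_{6,5}.
\end{gather*}

In the last two rows, $t$ is a Hauptmodul for $\Gamma_0(N)$ with $N=3$ and $N=2$. This group has only the cusps $i\infty$ and $0$,
and (a) holds with $\kappa=\pm1$. The transformation law of $\eta$ gives
\[
t(-1/\tau)=\frac1{c\,t(\tau/N)},\qquad\tau^{-w}F(-1/\tau)=\kappa'\,t(\tau/N)F(\tau/N),
\]
with $\kappa'=3\sqrt{-3}$ and $\kappa'=16$, respectively. This is (b). Finally, $G_0$ and $G_1$ are normalized cusp forms on
$\Gamma_0(N)$, and the spaces containing them are one-dimensional.
\end{proof}

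For example, the first row gives, for the Franel numbers and every prime $p\geqslant5$,
\[
\sum_{k=0}^{p-1}\frac1{(-8)^k}\bigg(\sum_{j=0}^k\binom kj^3\bigg)^2\equiv\alpha(p)\pmod{p^3}.
\]
The last row gives, for every prime $p\geqslant11$,
\[
\sum_{k=0}^{p-1}\bigg(\sum_{k_1+k_2+k_3+k_4=k}\ \prod_{i=1}^4\binom{-1/4}{k_i}^2\bigg)^2\equiv a_p\pmod{p^9},
\]
where $a_p$ is the $p$th coefficient of $f_{10,2}=q+16q^2-156q^3+\cdots$.

\end{document}
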